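\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cMov}{\overline{\mathrm{Mov}}}
\newcommand{\cEff}{\overline{\mathrm{Eff}}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\Nef}{Nef}
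\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Calabi--Yau manifolds in ruled Fano manifolds]{Minimal models of Calabi--Yau manifolds in ruled Fano manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be an ample bundle of rank $r$ with $c_1(\cF)=c_1(M)$ on a Fano manifold $M$ of Picard number one and dimension $m\geqslant4$. Let $X\subseteq\bP(\cF)$ be a smooth complete intersection of $r$ tautological divisors. We construct all minimal models of every such $X$, and compute their nef cones, for all non-split $\cF\neq T_{\bP^m}$ with $r\geqslant m-2$, and for a series realizing every $2\leqslant r<m$. Among these families the movable cone jumps in exactly one. For an arbitrary globally generated $\cF$ with $2\leqslant r<m$, we compute the effective cone of $X$ by a finite sequence of flips and links of ambient varieties.
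\end{abstract}

\maketitle

\section{Introduction}

The movable cone of a Calabi--Yau manifold $X$ is subdivided by the nef cones of its minimal models. Motivated by mirror symmetry, Morrison and Kawamata \cite{Mor,Kaw} conjectured that $\Bir(X)$ acts on the effective part of this cone with a rational polyhedral fundamental domain. The conjecture does not say where the walls are, what the models are, or for which complex structures the picture changes. This article answers these questions for complete intersections in ruled Fano manifolds.

A \emph{Mukai pair} $(M,\cF)$ consists of a Fano manifold $M$ and an ample bundle $\cF$ with $c_1(\cF)=c_1(M)$. We always assume that
\[
\rho(M)=1,\qquad m=\dim M\geqslant4,\qquad r=\operatorname{rank}\cF\geqslant2 .
\]
On $P=\bP(\cF)$, let $L$ be the tautological class, $H$ the pullback of the ample generator of $\Pic M$, and $G=L-H$. Write $-K_M=iH$. Let $U\subseteq H^0(P,L)$ be \emph{any} $r$-dimensional subspace whose zero scheme $X$ is smooth of codimension $r$. Since $-K_P=rL$, adjunction and the Lefschetz theorem show that $X$ is a Calabi--Yau manifold of dimension $d=m-1$ with $\Pic X=\bZ H\oplus\bZ G$.

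Ito, Lai and Wang \cite{ILW}, continuing \cite{LW}, constructed all minimal models of $X$ and showed that $\cMov(X)$ is rational polyhedral when $m=4$, the bundle $\cF\ne T_{\bP^4}$ is non-split, and $U$ is general. For $m=4$ the inequality $r\geqslant m-2$ is automatic. Our first theorem covers this range in all dimensions, with no generality assumption. The symbols in Table \ref{tab} are explained in \S\ref{ss:class}.

\begin{theorem}\label{thm:A}
Assume that $r\geqslant m-2$ and that $\cF$ is neither a direct sum of line bundles nor $T_{\bP^m}$. Then every smooth $X$ is a Mori dream space. The nef cones of its minimal models are the cones spanned by two consecutive classes in Table \ref{tab}, with one exception: if $M=V_4$ and $U$ consists of sections pulled back from $\Gr(2,4)$, the last two classes must be deleted. This exception does occur.
\end{theorem}

\begin{table}[ht]
\centering
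\begin{tabular}{lccl}
\toprule
$(M,\cF(-1))$ & $m$ & $r$ & edges and walls of $\cMov(X)$, in order\\
\midrule
$(V_4,\ p^*\cS^\vee)$ &4&2& $2H-G,\ H,\ G,\ 8G-H,\ 15G-2H$\\
$(V_5^5,\ \cQ)$ &5&3& $3H-G,\ H,\ G,\ 11G-H,\ 32G-3H$\\
$(\Gr(2,5),\ \cQ\oplus\cO)$ &6&4& $4H-G,\ H,\ G,\ 13G-H,\ 51G-4H$\\
\midrule
$(\Gr(2,4),\ \cS^\vee\oplus\cO)$ &4&3& $3H-G,\ H,\ G,\ 4G-H$\\
$(V_5^4,\ \cS^\vee)$ &4&2& $2H-G,\ H,\ G,\ 9G-2H,\ 4G-H$\\
$(V_5^5,\ \cS^\vee\oplus\cO)$ &5&3& $3H-G,\ H,\ G,\ 11G-2H,\ 5G-H$\\
$(\Gr(2,5),\ \cS^\vee\oplus\cO^{\oplus2})$ &6&4& $4H-G,\ H,\ G,\ 13G-2H,\ 6G-H$\\
\midrule
$(Q^5,\ \cG)$ &5&3& $4H-G,\ H,\ G,\ 4G-H$\\
$(Q^6,\ \cS_Q^\vee)$ &6&4& $5H-G,\ H,\ G,\ 5G-H$\\
$(Q^6,\ \cG\oplus\cO)$ &6&4& $5H-G,\ H,\ G,\ 5G-H$\\
\bottomrule
\end{tabular}
\medskip
\caption{The chamber structure of the movable cone.}\label{tab}
\end{table}

The middle block of the table contains two of the three families of \cite{ILW}. It begins a series in which every $2\leqslant r<m$ occurs.

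\begin{theorem}\label{thm:B}
Let $M\subseteq\Gr(2,n)$ be any smooth linear section of codimension $c$ with $0\leqslant c\leqslant n-3$ and $m=2n-4-c\geqslant4$. Put $r=n-1-c$ and $\cF=\cS^\vee(1)\oplus\cO(1)^{\oplus r-2}$. Then every smooth $X$ is a Mori dream space, and $\cMov(X)$ is spanned by $rH-G$ and $mG-H$. There are three, four or five minimal models, whose nef cones are given in Theorem \ref{thm:Gr}.
\end{theorem}

Our last theorem uses no classification. The manifold $X$ is an anticanonical divisor in the Fano manifold $Y_0$ cut out by $r-1$ general members of $U$, and we play the two-ray game on $Y_0$. The game may contract a divisor onto a subvariety $Z$ of codimension two before the boundary of $\cEff(X)$ is found. We then blow up the subvariety residual to $Z$ in the base locus of an anticanonical pencil, and resume. We call this step a \emph{link}.

\begin{theorem}\label{thm:C}
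Let $(M,\cF)$ be any Mukai pair with $r<m$ and $\cF$ globally generated, and let $X$ be smooth. Either $X\to M$ contracts a divisor and $X$ is its only minimal model, or the game stops after finitely many flips and links, and $\cEff(X)$ is spanned by $iH-L$ and a class given by the last contraction, as in Theorem \ref{thm:game}. In both cases $\cMov(X)$ is spanned by two effective divisors.
\end{theorem}

In three of its four possible endings the game also constructs all minimal models. In the fourth, our argument gives their finiteness only if one explicit pair has a good minimal model; see Remark \ref{rem:last}. The hypothesis $r<m$ excludes just four pairs in each dimension \cite[Theorem 0.1]{Kan1}. It cannot be dropped, as $(\bP^4,\cO(1)^{\oplus5})$ shows \cite[\S6.1]{LW}.

One edge of the cone always comes from the determinantal flop, as in \cite{LW,ILW}. The other edge is found as follows.
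\begin{enumerate}[(i)]
\item In the first block of Table \ref{tab}, $X$ is generically a double cover of $\bP^d$, and we use the covering involution as in \cite[\S3]{ILW}. A bound for the singularities of a double plane, with one cohomology computation, decides when a divisor is contracted.
\item In the other blocks and in Theorem \ref{thm:B}, we follow the idea of \cite[\S\S4--5]{ILW} of giving $X$ a second determinantal description. For the series, all remaining models are then torus quotients of one affine scheme defined by Pfaffian equations.
\item The links of Theorem \ref{thm:C} are a form of classical linkage in codimension two. Their finiteness rests on theorems of Birkar \cite{Bir} and Serebrennikov \cite{Ser}.
\end{enumerate}

We mention some related work. For Picard number two and infinite $\Bir(X)$, the cone conjecture is due to Lazi\'c and Peternell \cite{LP}. Lutz \cite{Lutz} proved that its validity is deformation invariant for threefolds, so it is already known for the smooth members of the families in \cite{ILW}. For those members, what Theorem \ref{thm:A} adds is the cone itself. Explicit movable cones in higher dimension are known for complete intersections in products of projective spaces \cite{CO,Yan,HSY}. Assuming the existence of good minimal models, F.~Xu \cite{Xu} recently proved the cone conjecture for rationally connected klt Calabi--Yau pairs, also by combining boundedness with \cite{Ser}. The variety $W$ of \S\ref{s:game} underlies such a pair. We use neither his theorem nor its assumption.

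Section \ref{s:pre} collects the common tools. Sections \ref{s:dP}, \ref{s:Gr} and \ref{s:Q} treat the three blocks of Table \ref{tab}, with Theorem \ref{thm:B} proved in \S\ref{s:Gr}. Theorem \ref{thm:C} is proved in \S\ref{s:game}.

\begin{notation}
The ground field is $\bC$, and $\bP(\cF)$ parametrizes rank one quotients. We write $\langle D_1,D_2\rangle$ for the cone spanned by two classes. Minimal models are counted together with their birational map from $X$. A class keeps its name under pullback, restriction and isomorphisms in codimension one.
\end{notation}

\section{Preliminaries}\label{s:pre}

\subsection{Non-split Mukai pairs}\label{ss:class}

Let $\cS$ and $\cQ$ be the universal subbundle and quotient bundle on $\Gr(2,n)$. Let $p\colon V_4\to\Gr(2,4)$ be a double cover branched along a smooth quadric section, and $V_5^m$ a smooth $m$-dimensional linear section of $\Gr(2,5)$. On the quadrics $Q^5$ and $Q^6$, let $\cS_Q$ be a spinor bundle, of rank four. The Ottaviani bundle $\cG$ is the quotient of $\cS_Q^\vee$ by a nowhere vanishing section.

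\begin{theorem}[{\cite[Theorems 0.1--0.3]{Kan1}, \cite[Theorem 0.1]{Kan2}}]\label{thm:class}
The pairs satisfying the hypotheses of Theorem \ref{thm:A} are those of Table \ref{tab}.
\end{theorem}

This statement includes earlier work of Fujita, Peternell, Ye--Zhang, Peternell--Szurek--Wi\'sniewski and Novelli--Occhetta, for which we refer to \cite{Kan1}.

\subsection{Calabi--Yau manifolds of Picard number two}

We freely use the following consequences of \cite{KM,BCHM}. Every minimal model of $X$ is isomorphic to $X$ in codimension one. The nef cones of the minimal models have disjoint interiors, cover the big classes of $\cMov(X)$, and are locally finite in the big cone. A big edge of such a nef cone is rational and defines a birational contraction. If the contraction is small, its flop gives the adjacent chamber. Otherwise the edge is an edge of $\cMov(X)$, and there is exactly one exceptional divisor, which spans an edge of $\cEff(X)$. A nonzero class which is nef but not big on some minimal model spans an edge of both $\cMov(X)$ and $\cEff(X)$.

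Recall that $X$ is a Mori dream space if $\cMov(X)$ is the union of finitely many of these nef cones, each spanned by semiample classes.

\begin{lemma}\label{lem:model}
Let $X'$ be a normal projective variety isomorphic to $X$ in codimension one. If two linearly independent classes of $\Pic X\otimes\bQ$ are $\bQ$-Cartier on $X'$, then $X'$ is a minimal model.
\end{lemma}

\begin{proof}
The class group of $X'$ has rank two, so $X'$ is $\bQ$-factorial. The volume form of $X$ trivializes $K_{X'}$ and computes the discrepancies over both varieties. Hence $X'$ is terminal.
\end{proof}

\subsection{Determinantal varieties}

Let $\tau\colon\cE\to\cV$ be a map of bundles of equal rank on a smooth variety $B$, with $\det\cV\otimes\det\cE^\vee\cong\cO(-K_B)$. Let $X_\tau\subseteq\bP(\cV)$ be the zero scheme of $\cE\to\cO(1)$, and $X_\tau^\vee\subseteq\bP(\cE^\vee)$ that of $\cO(-1)\to\cV$. Denote their tautological classes by $\xi$ and $\xi^\vee$. Over a point where $\tau$ has corank $k$, both have fibre $\bP^{k-1}$. Over the corank one locus, both are isomorphic to the scheme $D_\tau=\{\det\tau=0\}$.

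\begin{lemma}\label{lem:dual}
Assume that $X_\tau$ is smooth and irreducible of dimension $\dim B-1$. Then so is $X_\tau^\vee$, both are birational to $D_\tau$, and they are isomorphic in codimension one. If $X_\tau\to D_\tau$ contracts no divisor, then $\xi+\xi^\vee=-K_B$. If it contracts a divisor, then some fibre of $X_\tau^\vee\to B$ contains a line $C$, and $\xi^\vee\cdot C=1$.
\end{lemma}

\begin{proof}
Locally $X_\tau=\{(x,[a]) : a\tau(x)=0\}$ and $X_\tau^\vee=\{(x,[b]) : \tau(x)b=0\}$. By the Jacobian criterion, $X_\tau$ fails to be smooth of the expected dimension exactly when there are $x$ and $a,b\neq0$ with
\[
a\tau(x)=0,\qquad \tau(x)b=0,\qquad a\,(d_x\tau)\,b=0 .
\]
This condition is symmetric, so $X^\vee_\tau$ is smooth of pure dimension $\dim B-1$.

Since $X_\tau$ surjects onto $D_\tau$, the latter is a divisor, of generic corank one. The two families of fibres have equal dimensions, so the corank one locus is dense in $X_\tau^\vee$ too. Both varieties are proper over $B$ and have trivial canonical class by adjunction. Hence they are isomorphic in codimension one \cite[Theorem 3.52]{KM}. On the corank one locus, take determinants in
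\[
0\to\cO(-\xi^\vee)\to\cE\to\cV\to\cO(\xi)\to0 .
\]
This gives the formula. The last assertion follows from the description of the fibres.
\end{proof}

\subsection{Flops via dual morphisms}

We have $X=X_\sigma$ for the evaluation map $\sigma\colon U\otimes\cO_M\to\cF$. Put $X^-=X_\sigma^\vee\subseteq M\times\bP^{r-1}$, and let $N$ be the hyperplane class of the second factor.

\begin{proposition}\label{prop:near}
Assume $r<m$. Then $H$ is a big edge of $\Nef(X)$, and $X^-$ is a minimal model with $\Nef(X^-)=\langle N,H\rangle$, where $N$ is not big. If $X\to M$ contracts a divisor, then $X=X^-$ is the only minimal model. Otherwise $X^-\neq X$ and
\[
N=iH-L=(i-1)H-G .
\]
The latter case holds whenever the other edge of $\Nef(X)$ is big.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dual}, $X^-$ is a minimal model and $H$ is big. If $\sigma$ had corank at most one everywhere, $X$ would be a smooth ample divisor in $M$, of Picard number one. So $H$ is ample on neither $X$ nor $X^-$. The class $N$ is nonzero in both cases of Lemma \ref{lem:dual}, and it is not big because $r-1<d$.

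If a divisor is contracted, then $\cMov(X)=\langle N,H\rangle=\Nef(X^-)$, so $X=X^-$ and the other edge of $\Nef(X)$ is not big. Otherwise Lemma \ref{lem:dual} gives $N=iH-L$, which is negative on the curves contracted by $X\to M$.
\end{proof}

The next proposition takes the place of generality assumptions on the other side of $\Nef(X)$.

\begin{proposition}\label{prop:far}
Assume that $r<m$ and $i\geqslant3$. Assume that $G$ is not ample on $X$, and is the pullback of the hyperplane class by a surjection $\varphi\colon P\to B$ onto a projective variety of dimension $m$. Let $B^\circ\subseteq B$ be a smooth open set with $\dim(B\setminus B^\circ)\leqslant m-4$. Suppose that $X\cap\varphi^{-1}(B^\circ)=X_\tau$ for a map $\tau$ on $B^\circ$ as above, and that $K_{B^\circ}$ and $\xi-H$ are multiples of $G$.
\begin{enumerate}[\rm(i)]
\item The set $X\setminus X_\tau$ has codimension at least two in $X$. Hence $X_\tau^\vee$ is isomorphic to $X$ in codimension one. The classes $G$ and $\xi^\vee$ are independent.
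\item If, for some $e\in\bZ$, the class $N'=\xi^\vee-eG$ is nef but not big on some minimal model, then $\varphi|_X$ contracts no divisor and $\xi+\xi^\vee=-K_{B^\circ}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $P'\subseteq P$ be the preimage of a general three-dimensional linear section of $B$. It is smooth and irreducible of dimension $r+2$, and lies over $B^\circ$. The surface $\Sigma=X\cap P'$ is the zero locus of a section of the ample bundle $L^{\oplus r}$ on $P'$. So it is nonempty, and $H^2(P',\bZ)\to H^2(\Sigma,\bZ)$ is injective \cite[Theorem 7.1.1]{Laz}.

Suppose that a divisor of class $aG+bH$ lies in $X\setminus X_\tau$. It misses $\Sigma$, so $aG+bH$ is numerically trivial on $P'$. As $\dim P'>3$, there is a curve in $P'$ contracted by $\varphi$, and $H=L-G$ is positive on it. Thus $b=0$, and then $a=0$, which is absurd. The remaining assertions follow from the two cases of Lemma \ref{lem:dual}.

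(ii) The class $G$ is a big edge of $\Nef(X)$, so $N=(i-1)H-G$ by Proposition \ref{prop:near}. Suppose that $\varphi|_X$ contracts a divisor. Then $\cMov(X)=\langle N,G\rangle$. Since $N'$ is not big and $N$ is primitive, $N'=\ell N$ for an integer $\ell$. Regard these classes as line bundles on the manifold $X_\tau^\vee$. On the line $C$ of Lemma \ref{lem:dual} we get $1=\ell(i-1)(H\cdot C)$, which contradicts $i\geqslant3$.
\end{proof}

\section{Del Pezzo manifolds of degrees 4 and 5}\label{s:dP}

In this section $(M,\cF)$ is one of the first three pairs of Table \ref{tab}. Here $i=d=r+1$, and the tautological sections of $\cF(-1)$ define a morphism $\varphi\colon P\to\bP^d$ with $\varphi^*\cO(1)=G$. Put $\kappa=8,11,13$ for $m=4,5,6$ respectively. We call $U$ \emph{special} if $M=V_4$ and $U\subseteq p^*H^0(\Gr(2,4),\cS^\vee(1))$.

\begin{theorem}\label{thm:dP}
The morphism $\varphi|_X$ is generically $2:1$, and $\Nef(X)=\langle H,G\rangle$. Let $\iota\in\Bir(X)$ be the covering involution.
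\begin{enumerate}[\rm(i)]
\item If $U$ is not special, the minimal models are $X^-$, $X$ and their translates by $\iota$. Their nef cones are bounded by
\[
rH-G,\quad H,\quad G,\quad \kappa G-H,\quad (r\kappa-1)G-rH .
\]
\item If $U$ is special, then $\varphi|_X$ contracts a divisor of class $4G-H$. The only minimal models are $X^-$ and $X$, and $\cMov(X)=\langle2H-G,G\rangle$.
\end{enumerate}
A general special $U$ gives a smooth $X$.
\end{theorem}

Let $\delta=4,5,5$ be the degree of $M$. The total Segre class of $\cF(-1)$ is $p^*c(\cQ)$ in the first case and $c(\cS^\vee)$ in the others. So on $P$ the number $G^{r-1+j}H^{m-j}$ equals $\delta,\delta,2$ for $j=0,1,2$, and vanishes for $j\geqslant3$. Multiplying by $[X]=(G+H)^r$, we find on $X$
\begin{equation}\label{eq:numbers}
G^d=2,\qquad HG^{d-1}=\delta+2r=\kappa,\qquad \lambda:=H^2G^{d-2}=\delta(r+1)+r(r-1).
\end{equation}
Thus $\lambda=14,26,37$ and $\kappa^2-2\lambda=36,69,95$. A smooth double cover of $\bP^d$ has Picard number one for $d\geqslant3$ \cite[Example 7.1.20]{Laz}. Hence $\varphi|_X$ is not finite, and $G$ is a big edge of $\Nef(X)$.

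\begin{lemma}\label{lem:plane}
If $\varphi|_X$ contracts a prime divisor $\Gamma$, then $M=V_4$ and $\Gamma\sim4G-H$.
\end{lemma}

\begin{proof}
We have $\Gamma G^{d-1}=0$, and $\Gamma$ is negative on the contracted curves. So $\Gamma\sim q(\kappa G-2H)$ with $q>0$, where $2q\in\bZ$, and $q\in\bZ$ if $\kappa$ is odd. By \eqref{eq:numbers},
\[
\Gamma^2G^{d-2}=-2q^2(\kappa^2-2\lambda).
\]
The preimage $\Sigma\subseteq X$ of a general plane is a smooth surface with $K_\Sigma=(d-2)G$. It is therefore a crepant resolution of a normal double plane, whose branch curve is reduced of degree $2(d+1)=2m$. Since $\Gamma$ is the only contracted divisor, $\Gamma|_\Sigma$ is the reduced exceptional divisor of this resolution. Each of its connected components is a tree of $(-2)$-curves, and so has square $-2$.

A reduced plane curve of degree $2m$ has at most $\binom{2m}{2}$ singular points. Hence $q^2(\kappa^2-2\lambda)\leqslant\binom{2m}{2}$. In the three cases this reads
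\[
36q^2\leqslant28,\qquad 69q^2\leqslant45,\qquad 95q^2\leqslant66 .
\]
Only $m=4$ and $q=1/2$ is possible.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $M=V_4$. Then $H^0(X,4G-H)\neq0$ if and only if $U$ is special.
\end{lemma}

\begin{proof}
The manifold $P$ is a double cover of the flag manifold $P_0=\bP_{\bP^3}(\Omega(2))$, whose tautological class over $\bP^3$ is $H$. The direct image of $\cO_P$ is $\cO\oplus\cO(-H)$, the sum of its invariant and anti-invariant parts. Let $x\in H^0(P,H)$ be the anti-invariant section. Write a basis of $U$ as $\alpha_j+\ell_jx$ for $j=1,2$, with $\alpha_j$ invariant and $\ell_j\in H^0(\cO_{\bP^3}(1))$. Then $U$ is special exactly when $\ell_1=\ell_2=0$.

Under the $\bP^2$-bundle $P_0\to\bP^3$, all direct images of $\cO(-H)$ and $\cO(-2H)$ vanish. Those of $\cO(-3H)$ and $\cO(-4H)$ lie in degree two, and equal $\cO(-2)$ and $T_{\bP^3}(-4)$. It follows that $4G-H$ has no cohomology on $P$, that $H^1(P,3G-2H)=0$, and that
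\[
H^2(P,2G-3H)=H^0(\cO_{\bP^3}),\qquad H^2(P,3G-2H)=H^0(\cO_{\bP^3}(1)).
\]
The first group is invariant and the second is anti-invariant. The Koszul complex of $X$ gives
\[
H^0(X,4G-H)=\ker\bigl(H^2(P,2G-3H)\to H^2(P,3G-2H)^{\oplus2}\bigr).
\]
Multiplication by $\alpha_j$ is zero here by parity. Multiplication by $x$ maps the invariant summand of $\cO(2G-3H)$ isomorphically onto the anti-invariant summand of $\cO(2G-2H)$. So the map sends $1$ to $(\ell_2,-\ell_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dP}]
Proposition \ref{prop:near} gives $\Nef(X)=\langle H,G\rangle$ and $\Nef(X^-)=\langle rH-G,H\rangle$. For $M=V_4$, any member of $|4G-H|$ is contracted, because $(4G-H)G^2=0$. By Lemmas \ref{lem:plane} and \ref{lem:koszul}, a divisor is thus contracted exactly when $U$ is special. This proves (ii).

If no divisor is contracted, then $\iota^*G=G$ and $H+\iota^*H=(\varphi|_X)^*(\varphi|_X)_*H=\kappa G$. The images under $\iota^*$ of the two known chambers are the last two chambers in (i), and $\iota^*N$ is not big. This proves (i). Finally, the invariant sections of $L$ have no base points, so Bertini's theorem gives the last assertion.
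\end{proof}

\section{Linear sections of the Grassmannian $\Gr(2,n)$}\label{s:Gr}

Let $(M,\cF)$ be as in Theorem \ref{thm:B}. Thus $M\subseteq\Gr(2,V)$ is cut out by a $c$-dimensional subspace $A\subseteq\wedge^2V^\vee$, where $\dim V=n\geqslant4$. We have
\[
c+r=n-1,\qquad i=r+1,\qquad d=n+r-4 .
\]
Write $n=2k+\epsilon$ with $\epsilon\in\{0,1\}$. We call a two-form on $V$ \emph{degenerate} if its rank is less than $2k$, that is, if its kernel has dimension at least $2+\epsilon$.

\begin{theorem}\label{thm:Gr}
The nef cones of the minimal models of $X$ are bounded by the classes
\[
rH-G,\quad H,\quad G,\quad (m+1)G-H,\quad (km+k-1)G-kH,\quad mG-H ,
\]
where the fourth is present if and only if $c\geqslant2+2\epsilon$, and the fifth if and only if $n$ is odd. The first and the last class define morphisms to $\bP^{r-1}$ on the corresponding models. The models other than $X^-$ and $X$ are the varieties $X_\chi$ of \S\ref{ss:GIT}.
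\end{theorem}

We first record what the smoothness of $M$ says about $A$.

\begin{lemma}\label{lem:A}
The set $I=\{([u],[v]) : u\in A,\ u(v,\cdot)=0\}\subseteq\bP^{c-1}\times\bP^{n-1}$ has dimension at most $c-1$. The cone of degenerate forms in $A$ has dimension at most $\max(c-1-\epsilon,0)$, and it is nonzero if and only if $c\geqslant2+2\epsilon$.
\end{lemma}

\begin{proof}
No plane $\Lambda\in M$ lies in the kernel of a nonzero $u\in A$. Otherwise the hyperplane $u$ would be tangent to $\Gr(2,V)$ at $\Lambda$, and $M$ would be singular there.

The set $I$ is the zero locus of a section of a bundle of rank $n-1$, with fibre $(V/\bC v)^\vee$ up to twist. Suppose that this section is not transversal at $([u],[v])$. Then there is $w\notin\bC v$ with $u(\cdot,w)=0$ and $u'(v,w)=0$ for all $u'\in A$. The plane spanned by $v$ and $w$ contradicts the previous paragraph. So $\dim I\leqslant c-1$. The fibre of $I$ over a degenerate form has dimension at least $1+\epsilon$, which gives the second bound.

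Degenerate forms have codimension $1+2\epsilon$ in $\wedge^2V^\vee$, so $A$ contains a nonzero one if $c\geqslant2+2\epsilon$. Conversely, let $0\neq u\in A$ be degenerate. The planes in $\ker u$ include a linear $\bP^{2\epsilon}\subseteq\Gr(2,V)$. If $c-1\leqslant2\epsilon$, this space meets $M$, which is impossible.
\end{proof}

\subsection{Another description of $X$}

Use homogeneous coordinates $(v,y)\in V\oplus\bC^{r-2}$ on $B=\bP^m$. Then
\[
P=\{(\Lambda,[v,y])\in M\times B : v\in\Lambda\},
\]
and $G$ defines the projection $\varphi\colon P\to B$. It is surjective because $c\leqslant n-3$.

By Bott's theorem, $H^j(\cS^\vee(1-j))=H^j(\cO(1-j))=0$ on $\Gr(2,V)$ for $1\leqslant j\leqslant c$. The Koszul complex then shows that sections of $\cF$ extend to $\Gr(2,V)$. Moreover $V^\vee\otimes\wedge^2V^\vee$ surjects onto the irreducible representation $H^0(\cS^\vee(1))$. So we can choose $\eta(t;v,y)\in\wedge^2V^\vee$, bilinear in $t\in U$ and $(v,y)$, such that the section $t$ of $L$ is $\eta(t;v,y)|_\Lambda$. For $u\in A$ put
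\[
\omega=u+\eta(t;v,y).
\]
On $B^\circ=\{v\neq0\}$ consider the following map of bundles of rank $n-1$:
\[
\tau\colon (A\otimes\cO)\oplus(U\otimes\cO(-1))\longrightarrow\bigl((V\otimes\cO)/\cO(-1)\bigr)^\vee(1),\qquad (u,t)\longmapsto\omega(v,\cdot).
\]
Its determinant has degree $(n-2)+r=m+1$. The projectivization of its target parametrizes the planes $\Lambda\ni v$, and has tautological class $\xi=H$. The first summand of the source cuts out $P$, and the second then cuts out $X$. Therefore $X\cap\varphi^{-1}(B^\circ)=X_\tau$.

The class $G$ is not ample on $X$. Indeed, if $r\geqslant3$, the fibre of $X$ over $[0,y]$ has dimension at least $m-r\geqslant1$. If $r=2$, then $B^\circ=B$, and finiteness of $\varphi|_X$ would make $X$ a smooth hypersurface in $\bP^m$, of Picard number one. So Proposition \ref{prop:far} applies. In particular,
\begin{equation}\label{eq:v0}
\dim\bigl(X\cap\{v=0\}\bigr)\leqslant d-2 .
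\end{equation}

\subsection{Construction of the birational models}\label{ss:GIT}

Fix a volume form $\Omega$ on $V$. If $n$ is odd, introduce one more variable $z$. Consider the equations
\begin{equation}\label{eq:pf}
\omega(v,\cdot)=0\qquad\text{and}\qquad
\begin{cases}\Pf(\omega)=0&\text{if $n$ is even},\\ \omega^k=z\,\iota_v\Omega&\text{if $n$ is odd},\end{cases}
\end{equation}
where $\iota_v$ is contraction with $v$. For even $n$ they define the Huneke--Ulrich ideals \cite{HU}. For $n=5$ they define the spinor tenfold, and $z$ corresponds to the section $s\wedge s$ of \cite[\S4.3]{ILW}.

Regard $\omega$ for a moment as an independent variable. Then \eqref{eq:pf} defines an irreducible set of codimension $n-1+\epsilon$. Indeed, its part $\{v\neq0\}$ is a vector bundle over $V\setminus0$ with fibre $\wedge^2(V/\bC v)^\vee$, on which $z$ is determined. This part is dense. For even $n$, a point $(\omega,0)$ is a limit of points $(\omega,sv)$ with $v\in\ker\omega$. For odd $n$, a point with $v=0$ is a limit of points with $z\neq0$, and the part $\{z\neq0\}$ is an irreducible graph over the space of $(\omega,z)$.

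Now substitute $\omega=u+\eta(t;v,y)$. Let $\widehat X$ be the resulting reduced closed subscheme of the affine space with coordinates $v,y,u,t$ and, for odd $n$, also $z$. This space has dimension $(m+1)+(n-1)+\epsilon$. Hence every component of $\widehat X$ has dimension at least $m+1=d+2$. The torus $(\bC^*)^2$ acts on $\widehat X$ with weights
\[
\begin{array}{c|cccc}
\text{variables}& v,y&u&z&t\\ \hline
\text{weight}&(1,0)&(1,1)&(k-1,k)&(0,1).
\end{array}
\]
These rays, without the third one if $n$ is even, divide the positive quadrant into chambers. For a chamber $\chi$, a point is semistable when it has a nonzero coordinate on each side of $\chi$. Let $X_\chi$ be the normalization of the projective geometric quotient of the semistable locus. Every character defines a $\bQ$-Cartier class on $X_\chi$, which is ample if the character lies in $\chi$.

\begin{proposition}\label{prop:GIT}
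Each $X_\chi$ is a minimal model of $X$. The characters $(1,0)$ and $(1,1)$ correspond to $G$ and $\xi^\vee$.
\end{proposition}

\begin{proof}
The open set $\widehat X^\circ=\{v\neq0,\ t\neq0\}$ is semistable for every $\chi$. It is a torus bundle over $X_\tau^\vee\setminus\{t=0\}$, where the two characters give $G$ and $\xi^\vee$. We claim that the semistable points outside $\widehat X^\circ$ form a set of dimension at most $d$. There are four cases.

\emph{Case $v\neq0$, $t=0$.} If $u=0$, then $\omega=0$ and $z=0$, so the point is unstable. If $u\ne0$, then $([u],[v])\in I$. By Lemma \ref{lem:A}, the dimension is at most $(c+1)+(r-2)=n-2\leqslant d$.

\emph{Case $v=0$, $y=0$.} By \eqref{eq:pf}, the form $\omega=u$ is degenerate. By Lemma \ref{lem:A}, the dimension is at most $r+\epsilon+\max(c-1-\epsilon,0)=\max(n-2,r+\epsilon)\leqslant d$.

\emph{Case $v=0$, $(u,t)=0$.} The dimension is at most $r-2+\epsilon\leqslant d$.

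\emph{Case $v=0$, $y\neq0$, $(u,t)\neq0$.} Again $\omega$ is degenerate. For $([y],[e])\in\bP^{r-3}\times\bP^{n-1}$ consider the square matrix
\[
A\oplus U\to(V/\bC e)^\vee,\qquad(u,t)\mapsto\bigl(u+\eta(t;0,y)\bigr)(e,\cdot).
\]
The projectivized cokernels together parametrize the points $(\Lambda,[0,y])\in X$ with a choice of line $\bC e\subseteq\Lambda$. By \eqref{eq:v0} they form a set of dimension at most $d-1$. Kernel and cokernel have equal dimension, so the set
\[
\{([y],[e],[u,t]) : \omega(e,\cdot)=0\}
\]
also has dimension at most $d-1$. Over a pair $([y],[u,t])$ with $\omega$ degenerate, its fibre has dimension at least $1+\epsilon$. So these pairs form a set of dimension at most $d-2-\epsilon$. Restoring the two scalings and the variable $z$ gives dimension at most $d$.

This proves the claim. Since all components of $\widehat X$ have dimension at least $d+2$, the semistable locus is irreducible. Moreover $X_\tau^\vee\setminus\{t=0\}$ has complement of codimension at least two in $X_\chi$, and by the first case also in $X_\tau^\vee$. We conclude by Proposition \ref{prop:far}(i) and Lemma \ref{lem:model}.
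\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Gr} and \ref{thm:B}]
Since $G$ is a big edge of $\Nef(X)$, Proposition \ref{prop:near} gives the chambers $\langle rH-G,H\rangle$ and $\langle H,G\rangle$. On the model of the last chamber we have $t\neq0$. So $N'=\xi^\vee-G$ defines a morphism to $\bP^{r-1}$ there, and is not big. Proposition \ref{prop:far}(ii) now gives
\[
\xi^\vee=(m+1)G-H,\qquad N'=mG-H .
\]
The weight of $z$ becomes $(k-1)G+kN'=(km+k-1)G-kH$. The nef cones of the $X_\chi$ cover $\langle G,N'\rangle$. Hence $\cMov(X)=\langle rH-G,N'\rangle$, and $X$ is a Mori dream space. It remains to decide which of the two interior weights are walls.

Suppose that $A$ contains a nonzero degenerate form $u$. Put $y,z,t$ equal to zero, and let $v$ vary in a plane of $\ker u$. This gives a complete curve in the quotient for the first chamber, on which some coordinate of $u$ vanishes nowhere. So $\xi^\vee$ is not ample there, and it is a wall.

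Conversely, consider a point which is semistable for just one of the two chambers adjacent to $(1,1)$. It has $u\neq0$, and either $(v,y)=0$ or $(z,t)=0$. In both cases $\omega=u$ is degenerate by \eqref{eq:pf}. So if $A$ has no nonzero degenerate form, the two models coincide. By Lemma \ref{lem:A}, $\xi^\vee$ is a wall exactly when $c\geqslant2+2\epsilon$.

Finally let $n$ be odd, and take the chamber between $(1,1)$ and $(k-1,k)$. Choose $(u,y)\neq0$, which is possible as $c+r-2=n-3>0$. Put $t=0$ and $z=1$, and define $v$ by $\iota_v\Omega=u^k$. This is a semistable point of $\widehat X$. So the locus $\{t=0\}\subseteq X_\chi$ is nonempty, and it has dimension at least $d-r=n-4\geqslant1$. The section $z$ vanishes nowhere on it. Hence the weight of $z$ is a wall.
\end{proof}

\section{The quadrics of dimensions 5 and 6}\label{s:Q}

We turn to the last three pairs of Table \ref{tab}, for which $i=m$.

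\begin{theorem}\label{thm:Q}
The manifold $X$ has exactly three minimal models. Their nef cones are bounded by $(m-1)H-G$, $H$, $G$ and $(m-1)G-H$. The first and the last class define morphisms to $\bP^{r-1}$.
\end{theorem}

We use the standard description of the spinor bundles by the complex octonions $\bO$. The quadric $Q^6$ consists of the isotropic lines in $\bO$, and $Q^5$ of those in $\operatorname{Im}\bO$. For a nonzero isotropic element, the kernels of left and right multiplication are isotropic of dimension four. They meet $\operatorname{Im}\bO$ in dimension three. The fibre of $\cS_Q$ at $[a]$ is $\{b\in\bO : ab=0\}$, and the fibre of $\cG^\vee$ is its intersection with $\operatorname{Im}\bO$.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
For $(Q^6,\cS_Q^\vee(1))$ and $(Q^5,\cG(1))$ we have
\[
P=\{([a],[b])\in Q^m\times Q^m : ab=0\}.
\]
The second projection is given by $G$, and is again a $\bP^{r-1}$-bundle with tautological class $L$. It therefore comes from a Mukai pair. Apply Proposition \ref{prop:near} to both projections. It shows first that $H$ and $G$ are big edges of $\Nef(X)$, and then that the adjacent chambers are $\langle mH-L,H\rangle$ and $\langle G,mG-L\rangle$.

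For $(Q^6,\cG(1)\oplus\cO(1))$, let $B\subseteq\bP^7$ be the cone over $Q^5$, with coordinates $(b,y)\in\operatorname{Im}\bO\oplus\bC$. Then
\[
P=\{([a],[b,y])\in Q^6\times B : ab=0\},
\]
and $G$ defines the projection $\varphi\colon P\to B$. The fibre of $X$ over the vertex has dimension at least two, so $G$ is not ample on $X$. Over the complement $B^\circ$ of the vertex, $P$ is the $\bP^3$-bundle $\bP(\varphi_*L)$. Since $-K_P=4L$, we have $\det\varphi_*L=-K_{B^\circ}=6G$. So Proposition \ref{prop:far} applies to $\tau\colon U\otimes\cO\to\varphi_*L$, with $\xi=L$.

Let $X^+$ be the normalization of the closure of $X_\tau^\vee$ in $B\times\bP^3$. Its fibre over the vertex has dimension at most $3=d-2$. By Proposition \ref{prop:far}(i) and Lemma \ref{lem:model}, $X^+$ is a minimal model. On it, $G$ is nef and $\xi^\vee$ defines the projection to $\bP^3$. Proposition \ref{prop:far}(ii) gives $\xi^\vee=6G-L=5G-H$, and Proposition \ref{prop:near} gives the remaining chamber.
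\end{proof}

Theorem \ref{thm:A} follows from Theorems \ref{thm:class}, \ref{thm:dP}, \ref{thm:Gr} and \ref{thm:Q}.

\section{Mukai pairs of arbitrary rank}\label{s:game}

Let $r<m$ and let $\cF$ be globally generated. By Proposition \ref{prop:near}, we may assume that $X\to M$ contracts no divisor, so that $N=iH-L$. We order the rays of $\cEff(X)$ starting from $N$, and speak of classes lying \emph{ahead of} or \emph{behind} one another.

Let $Y_0\subseteq P$ be the intersection of $r-1$ general members of $U$. It is smooth along $X$ because $X$ is a smooth complete intersection, and smooth elsewhere by Bertini's theorem. It is Fano with $X\in|-K_{Y_0}|$, and $\Pic Y_0\cong\Pic X$ by the Lefschetz theorem. For a birational model $Y$ of $Y_0$, we write $X_Y$ for the strict transform of $X$.

\begin{theorem}\label{thm:game}
The game of \S\ref{ss:game} starting from $Y_0$ stops after finitely many flips and links, at an extremal contraction $f\colon Y\to\oY$. We have $\cEff(X)=\langle N,R\rangle$, where one of the following holds.
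\begin{enumerate}[\rm(a)]
\item $f|_{X_Y}$ is generically finite and contracts a prime divisor $R$.
\item $\dim\oY<d$, and $R$ is the pullback of an ample class.
\item $f|_{X_Y}$ is generically $2:1$ and contracts no divisor, and $R=\iota^*N$ for the covering involution $\iota$.
\item $f$ is generically the blow-up of a subvariety of codimension two, with exceptional divisor $E$, and $R$ is the prime divisor $E|_{X_Y}$.
\end{enumerate}
In cases {\rm(a)--(c)}, $X$ is a Mori dream space. Its minimal models are $X^-$, the strict transforms of $X$ in the varieties of the game, and, in case {\rm(c)}, their translates by $\iota$.
\end{theorem}

\subsection{Ambient models}

Consider the pencil spanned by $X$ and a general member of $|L|$ on $Y_0$. Its base locus $T_0$ is smooth and irreducible. Let $W$ be the blow-up of $Y_0$ along $T_0$. Then $\rho(W)=3$, and the fibres $X_t$ of $W\to\bP^1$ are anticanonical divisors. One of them is $X$.

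\begin{lemma}\label{lem:W}
Let $W\dashrightarrow Y$ be a birational contraction to a normal $\bQ$-factorial projective variety.
\begin{enumerate}[\rm(i)]
\item The divisor $X$ is not contracted, $K_Y+X_Y\sim0$, and $(Y,X_Y)$ is plt. The variety $Y$ is canonical, and there is a klt pair $(Y,\Delta)$ with $K_Y+\Delta\equiv0$.
\item The variety $X_Y$ is normal, $Y$ is smooth at the codimension one points of $X_Y$, and $X\dashrightarrow X_Y$ extracts no divisor.
\item If a divisor over $Y$ has discrepancy at most zero for $(Y,(X_t)_Y)$ with $t$ general, then it is a divisor on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pushforwards of the $X_t$ are linearly equivalent effective divisors, and the general one is nonzero. So none is zero. A top form with divisor $-X_t$ on $W$ has divisor $-(X_t)_Y$ on $Y$. Hence $(W,X_t)$ and $(Y,(X_t)_Y)$ have the same discrepancies. This gives (i), with $\Delta$ half the sum of two general members. For a fixed divisor over $W$ and general $t$, the discrepancy for $(W,X_t)$ equals that for the manifold $W$. This gives (iii).

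By plt adjunction, $X_Y$ is normal, and the coefficients of the different are less than one. They are integers, because $K_Y+X_Y$ is Cartier. So the different vanishes. This means that $Y$ is smooth at the codimension one points of $X_Y$, and that $K_{X_Y}\sim0$. The volume form of $X$ thus vanishes along no divisor of $X_Y$, whereas it vanishes along every divisor exceptional over $X$.
\end{proof}

\begin{definition}
Such a variety $Y$ is \emph{admissible} if $W\dashrightarrow Y$ contracts exactly one divisor $S$, and the following hold.
\begin{enumerate}[(1)]
\item $X_Y$ is a minimal model of $X$, and restriction gives an isomorphism $N^1(Y)\cong N^1(X)$.
\item The centre of $S$ is a prime divisor $T$ of $X_Y$, and $S$ is obtained by blowing up $Y$ at the generic point of $T$.
\item $T\equiv-K_Y|_{X_Y}$, and $T$ is big on $X_Y$.
\end{enumerate}
\end{definition}

The manifold $Y_0$ is admissible. For admissible $Y$ we identify $N^1(Y)$ with $N^1(X)$, so that $\Nef(Y)\subseteq\Nef(X_Y)$.

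\subsection{Flips and links}\label{ss:game}

Let $Y$ be admissible. Let $D$ span the forward edge of $\Nef(Y)$, and let $\gamma$ span the extremal ray of curves with $D\cdot\gamma=0$.

\begin{lemma}\label{lem:ray}
The ray of $\gamma$ is negative for some klt pair on $Y$. Hence its contraction $f\colon Y\to\oY$ exists, and so does the flip if $f$ is small. If $K_Y\cdot\gamma\geqslant0$, then $f$ is birational.
\end{lemma}

\begin{proof}
We may assume that $K_Y\cdot\gamma\geqslant0$. Fix an ample class $A$ and write $-K_Y=\alpha D-\beta A$. Then $\beta\geqslant0$, and $\alpha>0$ because $T$ is a nonzero effective divisor. So $\alpha D|_{X_Y}=T+\beta A|_{X_Y}$ is nef and big, and
\[
\alpha D^{d+1}\geqslant D^d\cdot X_Y>0 .
\]
Thus $D$ is numerically the sum of an ample class and an effective $\mathbb{R}$-divisor $\Gamma$, and $\Gamma\cdot\gamma<0$. Take the pair $(Y,\Delta+\varepsilon\Gamma)$ with $\varepsilon>0$ small, and apply the contraction theorem and \cite[Corollary 1.4.1]{BCHM}.
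\end{proof}

If $f|_{X_Y}$ is generically finite and contracts a divisor, we stop in case (a). If $\dim\oY<d$, we stop in case (b). In both cases $D$ spans the forward edge of $\cMov(X)$, and $R$ spans that of $\cEff(X)$. Assume from now on that neither happens. There are three possibilities.

\medskip\noindent\emph{Conic fibrations.} Suppose that $\dim\oY=d$. The general fibre is $\bP^1$, so $f|_{X_Y}$ has degree two. The base is $\bQ$-factorial of Picard number one, and no divisor of $X_Y$ is contracted. Hence $F+\iota^*F$ is a multiple of $D$ for every class $F$, and $\iota^*D=D$. So $\iota^*$ exchanges the two edges of $\cEff(X)$, and we stop in case (c).

\medskip\noindent\emph{Flips.} Suppose that $f$ is small, with flip $Y^+$. The exceptional locus of $f$ contains no divisor of $X_Y$, since such a divisor would be a component of that locus, and would be contracted. So $X_Y\dashrightarrow X_{Y^+}$ contracts no divisor. By Lemma \ref{lem:W}(ii) it extracts none. Thus $Y\dashrightarrow Y^+$ is an isomorphism at all codimension one points of $X_Y$ and of $X_{Y^+}$, and it commutes with the restriction of classes. By Lemma \ref{lem:model}, $Y^+$ is admissible, with the same $T$. Its nef cone starts at $D$ and lies ahead of it. We continue with $Y^+$.

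\medskip\noindent\emph{Links.} Suppose that $f$ contracts a divisor $E$. By (1), $E\cap X_Y$ is a nonempty divisor of $X_Y$, and none of its components is contracted. Since $X_Y\to X_{\oY}$ is birational with normal target, $E\cap X_Y$ is a prime divisor $Z$, and $f(E)=f(Z)$.

\begin{lemma}\label{lem:blowup}
We have $Z\neq T$, and $f$ is the ordinary blow-up over the generic point of $f(Z)$. In particular $E|_{X_Y}=Z$, $K_Y=f^*K_{\oY}+E$ and $T\cdot\gamma>0>Z\cdot\gamma$.
\end{lemma}

\begin{proof}
The class of $Z$ is a positive multiple of $E$, so $Z\cdot\gamma<0$. A general member of the pencil does not contain $E$, so $T\cdot\gamma\geqslant0$. Hence $Z\neq T$, and $f(Z)\neq f(T)$.

By Lemma \ref{lem:W}(ii), $\oY$ is smooth at the generic point of $f(Z)$. So $E$ has positive discrepancy over $\oY$. It has discrepancy zero for $(\oY,(X_t)_{\oY})$ with $t$ general, and therefore $f(Z)\subseteq(X_t)_{\oY}$. The divisor obtained by blowing up $f(Z)$ then has discrepancy at most zero for this pair. By Lemma \ref{lem:W}(iii) it is a divisor on $W$, so it is $E$ or $S$. The centre of $S$ is $f(T)$, so it is $E$.
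\end{proof}

If $Z$ is not big on $X_Y$, it spans the forward edge of $\cEff(X)$, and we stop in case (d).

Suppose that $Z$ is big. The divisor $S$ has discrepancy zero for the klt pair $(\oY,\Delta)$. By \cite[Corollary 1.4.3]{BCHM}, there is a $\bQ$-factorial projective extraction $g\colon Y^+\to\oY$ of $S$ alone. Its exceptional locus is $S$, because $\oY$ is $\bQ$-factorial. We call $Y\dashrightarrow Y^+$ a \emph{link}.

\begin{lemma}\label{lem:link}
The variety $Y^+$ is admissible, with $(E,Z)$ in place of $(S,T)$. Its nef cone starts at $D$ and lies ahead of it, and $Z$ lies ahead of $D$.
\end{lemma}

\begin{proof}
The variety $X_{\oY}$ is isomorphic to $X$ in codimension one. By Lemma \ref{lem:W}(ii), the birational morphism $X_{Y^+}\to X_{\oY}$ therefore contracts no divisor. Over the generic point of $f(T)$, the map $g$ is the ordinary blow-up. Hence $S|_{X_{Y^+}}=T$ and $K_{Y^+}=g^*K_{\oY}+S$.

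The classes $D$ and $T$ are independent, since $T\cdot\gamma>0$. So Lemma \ref{lem:model} gives (1). Condition (2) follows from Lemma \ref{lem:blowup}, and (3) follows from
\[
-K_{Y^+}|_{X_{Y^+}}\equiv(T+Z)-T=Z .
\]
Finally, $D$ is an edge of $\Nef(Y^+)$, and $D-\varepsilon S$ is ample for small $\varepsilon>0$. Its restriction $D-\varepsilon T$ and the class $Z$ are negative on $\gamma$, so both lie ahead of $D$.
\end{proof}

We continue with $Y^+$. This completes the description of the game.

\subsection{Termination}

We need two finiteness theorems.

\begin{theorem}[{Birkar \cite[Theorem 1.1]{Bir}}]\label{thm:BAB}
Projective varieties of fixed dimension with canonical singularities and with nef and big anticanonical class form a bounded family.
\end{theorem}

\begin{theorem}[Serebrennikov \cite{Ser}]\label{thm:Ser}
Fix $X$ and a number $C$. Up to isomorphism, there are only finitely many pairs $(X',A')$ where $X'$ is the variety underlying a minimal model of $X$, and $A'$ is the numerical class of a very ample divisor with $(A')^d\leqslant C$.
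\end{theorem}

The latter combines Theorems A and B of \cite{Ser}, in the versions proved there for klt Calabi--Yau pairs.

\begin{proposition}\label{prop:stop}
The game stops.
\end{proposition}

\begin{proof}
Suppose that it does not. The links divide the game into stages, and $T$ is constant in each stage. We claim that every stage is finite and contains a model on which $-K_Y$ is nef and big.

The first stage begins with a Fano manifold. By Lemma \ref{lem:link}, any other stage begins at a big ray behind $T$. As long as $T$ lies strictly ahead of $\Nef(Y)$, we have $X_Y\cdot\gamma<0$. By Lemma \ref{lem:blowup} the next step is then a flip. Its flipping curves lie in $X_Y$, so $D$ is an edge of $\Nef(X_Y)$. By local finiteness in the big cone, there are only finitely many such edges between the initial ray and $T$. So we reach a model with $-K_Y$ nef, and on it $(-K_Y)^{d+1}=T^d>0$. This model is a Mori dream space \cite[Corollary 1.3.2]{BCHM}, so the stage is finite. The claim follows.

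We thus obtain infinitely many admissible models $Y_j$ with $-K_{Y_j}$ nef and big, whose nef cones have disjoint interiors. By Theorem \ref{thm:BAB} they carry very ample divisors $A_j$ with $A_j^{d+1}$ bounded. Adjunction on a general curve section gives
\[
(A_j|_{X_{Y_j}})^d=-K_{Y_j}\cdot A_j^d\leqslant dA_j^{d+1}+2 .
\]
By Theorem \ref{thm:Ser}, infinitely many of the pairs $(X_{Y_j},A_j)$ are isomorphic. The classes $A_j\in\Pic X$ are distinct, so $\Bir(X)$ has an infinite orbit in $\Pic X$.

On the other hand, consider an element of $\Bir(X)$ that preserves each edge of $\cEff(X)$. It acts on $\Pic X$ diagonalizably over $\mathbb{R}$, with positive eigenvalues and determinant one. It fixes the primitive vector on the rational edge spanned by $N$, so it acts trivially. Hence $\Bir(X)$ acts through a group of order at most two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:game} and \ref{thm:C}]
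The game stops by Proposition \ref{prop:stop}, and the edge $R$ was identified for each ending in \S\ref{ss:game}. Let $D$ define the last contraction. The nef cones of $X^-$ and of the finitely many $X_Y$ cover $\langle N,D\rangle$. In cases (a) and (b) this cone is $\cMov(X)$. In case (c), $\cMov(X)$ is the union of this cone and its image under $\iota^*$. The edges of these nef cones are either big or induced by the morphisms already constructed, so they are semiample. This proves Theorem \ref{thm:game}.

In every case, the forward edge of $\cMov(X)$ is either spanned by the effective class $R$ or is big. If it is big, it is an edge of the nef cone of a minimal model, so it is rational and effective. This proves Theorem \ref{thm:C}.
\end{proof}

\begin{remark}\label{rem:last}
Suppose that the game ends in case (d). If $R\notin\cMov(X)$, then $X$ is a Mori dream space by local finiteness. If $R\in\cMov(X)$, the same conclusion holds provided that $(X,\varepsilon R)$ has a good minimal model for small $\varepsilon>0$, because the nef cone of that model is then the last chamber. This proviso is classical for $m=4$. In all dimensions it would follow from the proof of abundance announced by OpenAI (see \cite[\S1]{Xu}), on which none of our theorems depends. We do not know a Mukai pair for which a link is actually needed.
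\end{remark}

\end{document}
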